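\documentclass{amsart}
\usepackage{amssymb,esint,tikz}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prp}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\s{\mathcal{S}}
\newcommand\G{\mathcal{G}}
\newcommand\RR{\mathcal{R}}
\newcommand\1{\mathbf{1}}
\newcommand\wh{\widehat}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\re{Re}

\begin{document}

\title[Regions of boundedness of layer potentials]{Newton and Layer Potentials in Besov Spaces: the Regions of Boundedness and their Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barton and Mayboroda bounded the Newton potential and the layer potentials of $-\Div A\nabla$ for Besov parameters $(\theta,1/p)$ in a hexagon, assuming that $A$ is $t$-independent and satisfies the De Giorgi-Nash-Moser condition. We remove both hypotheses and find the exact region. We prove:
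\begin{enumerate}
\item A necessary and sufficient condition for boundedness of the Newton potential of an arbitrary bounded measurable elliptic system;
\item For $t$-independent coefficients, that this condition involves only the tangential block of $A$ and is equivalent to boundedness of the two layer potentials;
\item A complete list of the regions that occur for complex, for real, and for real symmetric $t$-independent equations.
\end{enumerate}
In particular, the region need not be a polygon, and the parts of its boundary governed by $A$ and by $A^*$ can be prescribed independently.
\end{abstract}

\maketitle

\section{Introduction}

Solutions to boundary-value problems for $\Div A\nabla u=\Div F$ in the half-space $\R^{n+1}_+$ are built from the Newton potential $\Pi$, the single layer potential $\s$ and the double layer potential $\D$. This paper concerns the estimates
\begin{gather}
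\label{eqn:N}
\|\nabla\Pi(\1_+F)\|_{L_+(p,\theta,q)}\le C\|F\|_{L_+(p,\theta,q)},\\
\label{eqn:SD}
\|\nabla\s g\|_{L_+(p,\theta,q)}\le C\|g\|_{\dot B^{p,p}_{\theta-1}(\R^n)},\qquad
\|\nabla\D f\|_{L_+(p,\theta,q)}\le C\|f\|_{\dot B^{p,p}_{\theta}(\R^n)}.
\end{gather}
Here $\1_+$ is the indicator of $\R^{n+1}_+$, and the $L_+(p,\theta,q)$ norm is the $L^p(t^{p-1-p\theta}\,dx\,dt)$ norm of the $L^q$ averages over Whitney cubes. We ask for which $(\theta,1/p)$ these estimates hold, and which regions of the plane arise in this way.

\subsection{History of the problem}

Barton and Mayboroda \cite[Theorem~3.1]{BM16} proved \eqref{eqn:N} and \eqref{eqn:SD} for scalar $t$-independent $A$ such that $A$ and $A^*$ satisfy the De Giorgi-Nash-Moser condition with exponent $\alpha$. If $p^+>2$ is the Meyers exponent, their region is the hexagon with vertices
\begin{equation}\label{eqn:hexagon}
(0,0),\quad(\alpha,0),\quad(1,1/p^+),\quad(1,1+\alpha/n),\quad(1-\alpha,1),\quad(0,1-1/p^+).
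\end{equation}
Their well-posedness theorems rest on this result. Bounds of smoothness zero and one under the same hypotheses are in \cite{HMM15}.

Ros\'en \cite{Ros13} and Auscher and Stahlhut \cite{AS16} treated integer smoothness for $t$-independent systems without the De Giorgi-Nash-Moser condition. In \cite{AS16} the range is enlarged when only the tangential block satisfies that condition. Auscher, B\"ohnlein and Egert \cite{ABE25} identified the upper critical exponent of this theory with the Meyers exponent. Amenta and Auscher \cite{AA18} extended the theory of layer potentials to fractional smoothness; see \cite{AE23} for block matrices. The explicit regions in \cite{AA18} are again polygons, and the inhomogeneous equation is not treated there.

On the side of well-posedness, Barton obtained perturbation and extrapolation theorems \cite{Bar16,Bar17a}. Barton, Mayboroda and Pacati \cite{BMP26a,BMP26b} solved the Poisson-Dirichlet problem for general real coefficients without using layer potentials. Mourgoglou \cite{Mou26} showed that the $L^p$ Neumann problem can fail for every $p$ for real nonsymmetric $t$-independent coefficients.

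\subsection{The nature of the problem and our main results}

The numbers $\alpha$ and $p^+$ record two features of a convex function. Suppose that the gradient of a solution is averaged at scale $\delta$ along the boundary, and let $\delta^{-\gamma_A(1/p)}$ be the worst rate at which the $L^p$ norm of these averages can grow. We call $\gamma_A$ the \emph{profile} of $A$. H\"older continuity bounds $\gamma_A(0)$, and for $t$-independent $A$ the Meyers estimate shows that $\gamma_A(1/p^+)=0$. The hexagon comes from replacing $\gamma_A$ by a chord.

\subsubsection*{Main result I: Arbitrary coefficients}
For any elliptic system, the Newton potential is bounded (with data and norms on both sides of $\R^n$) exactly when
\[\gamma_{A^*}(1-1/p)<\theta<1-\gamma_A(1/p).\]
The layer potentials are then bounded as well. See Theorem~\ref{thm:general}.

\subsubsection*{Main result II: $t$-independent coefficients}
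In this case $\gamma_A$ is determined by the tangential block $A_\parallel$, and the condition above is necessary for \eqref{eqn:N} and for \eqref{eqn:SD}. See Theorem~\ref{thm:independent}.

\subsubsection*{Main result III: Classification of the regions}
If $n\ge2$, the profiles of $t$-independent matrices obey no constraints beyond the evident ones. Every pair of convex functions satisfying those constraints is the pair $(\gamma_A,\gamma_{A^*})$ for a scalar equation. The same holds among real, and among real symmetric, equations, once the De Giorgi-Nash theorem and symmetry are taken into account. See Theorem~\ref{thm:classification}.

\subsection{Outline of the paper}
Section~\ref{sec:dfn} contains definitions, and Section~\ref{sec:main} states the theorems. We study profiles in Section~\ref{sec:profile}, prove boundedness in Section~\ref{sec:bounded}, and prove necessity in Section~\ref{sec:necessary}. Operators with prescribed profiles are constructed in Section~\ref{sec:construct}.

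\section{Definitions}\label{sec:dfn}

\subsection{Function spaces}
All cubes $Q\subset\R^n$ have sides parallel to the axes. We write $\ell(Q)$ for the side-length and $rQ$ for the concentric dilate, and we set
\[\wh Q=Q\times(-\ell(Q),\ell(Q)),\qquad W(Q)=Q\times\{\ell(Q)/2<|t|<\ell(Q)\}.\]
Let $\G_j(Q)$ be the family of $2^{jn}$ cubes obtained by bisecting $Q$ $j$ times. For numbers $a_R\ge0$ let
\[\av{a_R}_{p,Q,j}=\Bigl(2^{-jn}\sum_{R\in\G_j(Q)}a_R^p\Bigr)^{1/p},\]
with a maximum if $p=\infty$. We define
\[\|F\|_{L(p,\theta,q)}=\bigl\|\bigl(\ell(Q)^{1-\theta+n/p}F_Q\bigr)_{Q\text{ dyadic}}\bigr\|_{\ell^p},\qquad F_Q=\Bigl(\fint_{W(Q)}|F|^q\Bigr)^{1/q},\]
and $\|F\|_{L_+(p,\theta,q)}=\|\1_+F\|_{L(p,\theta,q)}$. The latter is equivalent to the norm used in \cite{BM16}. Throughout,
\begin{equation}\label{eqn:natural}
0<p\le\infty,\qquad n(1/p-1)_+<\theta<1.
\end{equation}
Let $p'$ be the conjugate exponent, with $p'=\infty$ if $p\le1$, and let $\theta'=1-\theta+n(1/p-1)_+$. By duality of sequence spaces, the norm dual to that of $L(p,\theta,q)$ is the norm of $L(p',\theta',q')$. If $p<\infty$, the dual of $\dot B^{p,p}_{\theta-1}$ is $\dot B^{p',p'}_{\theta'}$.

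If $\Div G=0$ in $\R^{n+1}_+$, its normal trace $g$ is given by $\av{g,\Tr\varphi}=\int\1_+G\cdot\nabla\bar\varphi$. By the main theorems of \cite{Bar18} (see also \cite[Theorem~3.9]{BM16}), for $1\le q\le\infty$ we have
\begin{equation}\label{eqn:trace}
\|\Tr\Phi\|_{\dot B^{p,p}_\theta}\le C\|\nabla\Phi\|_{L_+(p,\theta,q)},\qquad \|g\|_{\dot B^{p,p}_{\theta-1}}\le C\|G\|_{L_+(p,\theta,q)}.
\end{equation}
The reverse inequalities hold if $\Phi$ is a Poisson extension and $G$ is the gradient of the harmonic solution to the Neumann problem. This is classical, and is \cite[Theorem~3.1]{BM16} for the Laplacian.

\subsection{Elliptic equations}
Unknowns take values in $\mathbb C^m$, and \emph{scalar} means $m=1$. A measurable matrix $A$ is \emph{elliptic} if $\re A\xi\cdot\bar\xi\ge\lambda|\xi|^2$ and $|A|\le\Lambda$ almost everywhere, where $\lambda>0$. An \emph{$A$-solution} is a $W^{1,2}_{loc}$ weak solution of $\Div A\nabla u=0$. The block of $A$ that involves only $x$-derivatives is denoted by $A_\parallel$, and the subscript $\perp$ denotes the $t$-component. We write
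\[E(u,\Omega)=\Bigl(\fint_\Omega|\nabla u|^2\Bigr)^{1/2},\qquad e(u,Q)=E(u,\wh Q).\]

Let $p^+$ be the supremum of those $q$ for which $A$-solutions and $A^*$-solutions in any ball $2B$ satisfy
\begin{equation}\label{eqn:meyers}
\Bigl(\fint_B|\nabla u|^q\Bigr)^{1/q}\le C\fint_{2B}|\nabla u|.
\end{equation}
Then $p^+>2$ by Meyers's estimate \cite{Mey63}, which is standard for systems as well. An $L^2$ average on the right would define the same $p^+$. We fix $q$ with $(p^+)'<q<p^+$.

\subsection{Layer potentials}
We define the potentials by the Lax-Milgram lemma, as in \cite{Bar17b}. They agree with those of \cite{BM16} when the latter are defined. For $F\in L^2(\R^{n+1})$ and $g\in\dot B^{2,2}_{-1/2}$, the functions $\Pi F=\Pi^AF$ and $\s g$ in $\dot W^{1,2}(\R^{n+1})$ satisfy
\[\int A\nabla\Pi F\cdot\nabla\bar\varphi=\int F\cdot\nabla\bar\varphi,\qquad \int A\nabla\s g\cdot\nabla\bar\varphi=\av{g,\Tr\varphi}\]
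for all $\varphi\in\dot W^{1,2}(\R^{n+1})$. Let $\Phi\in\dot W^{1,2}$ have trace $f$, and let $G\in L^2$ be divergence free with normal trace $g$. Then in $\R^{n+1}_+$
\begin{equation}\label{eqn:reduce}
\D f=\Pi(\1_+A\nabla\Phi)-\Phi,\qquad \s g=\Pi(\1_+G),
\end{equation}
the first formula being the definition of $\D$. The adjoint of $\nabla\Pi^A$ is $\nabla\Pi^{A^*}$. By \eqref{eqn:meyers}, Shen's real-variable theorem \cite[Theorem~3.1]{She05} and duality, $\nabla\Pi$ is bounded on $L^q(\R^{n+1})$.

Estimates on potentials are understood for data that also lie in the energy spaces above. As in \cite{BM16}, the operators then extend by density if $p<\infty$, and by duality and \eqref{eqn:reduce} if $p=\infty$.

\subsection{Profiles}
Let $M_j^A(p)$ be the least constant such that
\begin{equation}\label{eqn:M}
\av{e(u,3R)}_{p,Q,j}\le M^A_j(p)\,e(u,3Q)
\end{equation}
for every cube $Q$ and every $A$-solution $u$ in $\wh{3Q}$. Clearly $M_j^A(p)\le2^{j(n+1)/2}$. Set
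\[\gamma_A(1/p)=\inf\bigl\{\kappa\ge0:\sup\nolimits_j2^{-j\kappa}M^A_j(p)<\infty\bigr\}.\]
If $B$ is an elliptic matrix on $\R^n$, define $M_j^B(p)$ and $\sigma_B(1/p)$ in the same way, using $B$-solutions in $3Q$, regarded as functions independent of $t$. We extend each profile to $s<0$ by $\gamma(s)=\gamma(0)-ns$, and set
\[\RR(\gamma,\gamma^*)=\{(\theta,s):s\ge0,\ \gamma^*(1-s)<\theta<1-\gamma(s)\},\qquad \RR_A=\RR(\gamma_A,\gamma_{A^*}).\]
Thus $(\theta,1/p)\in\RR_A$ means that $\gamma_A(1/p)<1-\theta$ and $\gamma_{A^*}(1/p')<1-\theta'$.

A function $\sigma:[0,\infty)\to[0,\infty)$ is \emph{admissible} if it is convex, has Lipschitz constant at most $n$, and vanishes on $[s_0,\infty)$ for some $s_0\in(0,1/2)$.

\section{The Main Theorems}\label{sec:main}

Recall that $p$ and $\theta$ satisfy \eqref{eqn:natural} and that $(p^+)'<q<p^+$.

\begin{thm}\label{thm:general}
Let $A$ be any elliptic matrix on $\R^{n+1}$, $n\ge1$. Then $\nabla\Pi$ is bounded on $L(p,\theta,q)$ if and only if $(\theta,1/p)\in\RR_A$. In that case \eqref{eqn:N} and \eqref{eqn:SD} hold.
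\end{thm}

\begin{thm}\label{thm:independent}
Let $A$ be elliptic and $t$-independent. Then $\gamma_A=\sigma_{A_\parallel}$, this function is admissible, and the following are equivalent:
\begin{enumerate}
\item[(a)] $(\theta,1/p)\in\RR(\sigma_{A_\parallel},\sigma_{A_\parallel^*})$;
\item[(b)] the bound \eqref{eqn:N} holds;
\item[(c)] both bounds in \eqref{eqn:SD} hold.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:classification}
Let $n\ge2$ and let $\sigma$, $\sigma^*$ be admissible. There is a scalar elliptic matrix $B$ on $\R^n$ with $\sigma_B=\sigma$ and $\sigma_{B^*}=\sigma^*$. If $\sigma(0),\sigma^*(0)<1$ we may take $B$ real, if $\sigma=\sigma^*$ we may take $B=B^T$, and if both hold we may take $B$ real symmetric.

Consequently, the regions $\RR_A$ of $t$-independent elliptic matrices are exactly:
\begin{enumerate}
\item[(a)] for complex equations, or for systems, the sets $\RR(\sigma,\sigma^*)$ with $\sigma$, $\sigma^*$ admissible;
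\item[(b)] for real equations, those with $\sigma(0)<1$ and $\sigma^*(0)<1$;
\item[(c)] for real symmetric equations, those with $\sigma=\sigma^*$ and $\sigma(0)<1$.
\end{enumerate}
\end{thm}

If $n=1$, then $\sigma_B\equiv0$ on $[0,\infty)$, and the region is all of \eqref{eqn:natural}.

Theorem~\ref{thm:general} gives explicit bounds for coefficients that have small mean oscillation in $t$. For a family $\mathcal B$ of matrices on $\R^n$ with common ellipticity constants, define $\sigma_{\mathcal B}$ using $\sup_{B\in\mathcal B}M_j^B(p)$. For the family of all real scalar matrices with given constants, $\RR(\sigma_{\mathcal B},\sigma_{\mathcal B^*})$ contains a hexagon \eqref{eqn:hexagon}.

\begin{cor}\label{cor:osc}
Fix $\lambda$, $\Lambda$, a family $\mathcal B$, and $(\theta,1/p)\in\RR(\sigma_{\mathcal B},\sigma_{\mathcal B^*})$. There is $\varepsilon>0$ with the following property. Suppose that for every cube $Q$ there is a $t$-independent $A_Q$ with $(A_Q)_\parallel\in\mathcal B$ and $\fint_{\wh Q}|A-A_Q|<\varepsilon$, where $A$ and $A_Q$ have constants $\lambda$, $\Lambda$. Then \eqref{eqn:N} and \eqref{eqn:SD} hold for $A$.
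\end{cor}

The passage from homogeneous to inhomogeneous problems in \cite{BM16} also extends. The Neumann datum for $\Div A\nabla u=\Div F$ is the normal trace of $A\nabla u-F$.

\begin{cor}
Let $A$ be elliptic and let $(\theta,1/p)\in\RR_A$. Suppose that the Dirichlet problem with data in $\dot B^{p,p}_\theta$, or the Neumann problem with data in $\dot B^{p,p}_{\theta-1}$, is well-posed for $\Div A\nabla u=0$ in the class $\nabla u\in L_+(p,\theta,q)$. Then it is well-posed for $\Div A\nabla u=\Div F$ with $F\in L_+(p,\theta,q)$.
\end{cor}

\begin{proof}
Subtract $\Pi(\1_+F)$, and use \eqref{eqn:N} and \eqref{eqn:trace}.
\end{proof}

\subsection{Sharpness of these results}
Under the hypotheses of \cite{BM16}, both profiles are at most $1-\alpha$ at $0$ and vanish at $1/p^+$. By convexity, $\RR_A$ contains the hexagon \eqref{eqn:hexagon}. It can be much larger; see Figure~\ref{fig}. For example, let
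\[\sigma(s)=\max\bigl(0,\ 1-\varepsilon-ns,\ \varepsilon(1/2-\varepsilon-s)\bigr).\]
Theorem~\ref{thm:classification} gives a real symmetric $A$ with this profile, and necessarily $\alpha\le\varepsilon$ and $1/p^+\ge1/2-\varepsilon$. As $\varepsilon\to0$, the area of the hexagon tends to $1/2$, and that of $\RR_A$ tends to $1-1/n$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.6]
\fill[gray!35] (0,0)--plot[domain=0:0.45]({1-0.8*(1-\x/0.45)^2},\x)--(1,1.05)--plot[domain=0:0.45]({0.8*(1-\x/0.45)^2},{1-\x})--cycle;
\fill[gray] (0,0)--(0.2,0)--(1,0.45)--(1,1.05)--(0.8,1)--(0,0.55)--cycle;
\draw[->] (-0.1,0)--(1.2,0) node[below]{$\theta$};
\draw[->] (0,-0.1)--(0,1.2) node[left]{$1/p$};
\node[below] at (1,0){$1$}; \node[left] at (0,1){$1$};
\end{tikzpicture}
\caption{A region $\RR_A$, and the largest hexagon \eqref{eqn:hexagon} inside it.}\label{fig}
\end{figure}

Our necessity statement for layer potentials concerns $\s$ and $\D$ together, and uses $t$-independence. We do not determine the range of either one alone, and we do not study their invertibility.

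\section{Profiles and Elliptic Equations}\label{sec:profile}

\begin{lem}\label{lem:basic}
The profiles $\gamma_A$ and $\sigma_B$ are convex, nonincreasing and $n$-Lipschitz. Their value at $1/p$ is $\max(0,\inf_{j\ge1}j^{-1}\log_2M_j(p))$. The function $\sigma_B$ is admissible, and $\sigma_B(0)<1$ if $B$ is real and scalar.
\end{lem}

\begin{proof}
Applying \eqref{eqn:M} in each $R\in\G_j(Q)$ gives $M_{j+k}\le M_jM_k$, which yields the formula. Convexity follows from H\"older's inequality. Monotonicity and the Lipschitz bound follow from
\begin{equation}\label{eqn:lp}
\av{a_R}_{p_0,Q,j}\le\av{a_R}_{p_1,Q,j}\le2^{jn(1/p_0-1/p_1)}\av{a_R}_{p_0,Q,j},\qquad p_0<p_1.
\end{equation}
If $j\ge1$, the cubes $3R$ lie in $2Q$ and have bounded overlap. So Meyers's estimate in $\R^n$ bounds $M_j^B(p)$ uniformly in $j$ for some $p>2$. The last claim follows from the De Giorgi-Nash theorem and the Caccioppoli inequality.
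\end{proof}

\begin{lem}\label{lem:tangential}
If $A$ is $t$-independent and $B=A_\parallel$, then $\gamma_A=\sigma_B$.
\end{lem}

\begin{proof}
The $B$-solutions are exactly the $t$-independent $A$-solutions, so $\gamma_A\ge\sigma_B$. Since $\sigma_B(1/2)=0$, it suffices to prove the converse for $p\ge2$. Let $u$ be an $A$-solution in $\wh{3Q}$, normalized so that $\ell(Q)=1$ and $e(u,3Q)=1$. Then $w=\partial_tu$ is also an $A$-solution. For $R\in\G_j(Q)$, $j\ge2$, let $d_R$ be the $L^2$ average of $w$ over $\wh{5R}$.

Let $\chi\ge0$ be a bump function adapted to $|t|<\ell(R)$ with integral $1$, and let $u^\chi(x)=\int\chi(t)u(x,t)\,dt$. Testing the equation with $\chi(t)\varphi(x)$, where $\varphi\in C_0^\infty(3R)$, gives
\[\int B\nabla u^\chi\cdot\nabla\bar\varphi=\iint\chi\bigl((A\nabla w)_\perp\cdot\bar\varphi-A_{\parallel\perp}w\cdot\nabla\bar\varphi\bigr).\]
By the Caccioppoli inequality, $\ell(R)e(w,3R)\le Cd_R$. Hence the right side is at most $Cd_R|R|^{1/2}\|\nabla\varphi\|_2$, and also $e(u-u^\chi,3R)\le Cd_R$. The $B$-solution $h$ in $3R$ with the boundary values of $u^\chi$ therefore satisfies $e(u-h,3R)\le Cd_R$. Put $a_j=\av{e(u,3R)}_{p,Q,j}$. Applying \eqref{eqn:M} to each such $h$, we obtain
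\begin{equation}\label{eqn:recursion}
a_{j+k}\le M_k^B(p)\,a_j+C_k\av{d_R}_{p,Q,j}.
\end{equation}

Let $R_i\in\G_i(Q)$ contain $R$. Then $\wh{5R}\subset\wh{3R_{j-1}}$, and the Poincar\'e inequality gives $d_R\le C+C\sum_{i=1}^{j-1}2^{-i}e(w,3R_i)$. Since $e(w,3R_1)\le C$,
\[\av{d_R}_{p,Q,j}\le C+C\sum_{i=1}^{j-1}2^{-i}M^A_{i-1}(p).\]
Let $\kappa>\max(\gamma_A(1/p)-1,\sigma_B(1/p))$. The last expression is at most $C2^{j\kappa}$. Choose $k$ with $M_k^B(p)\le2^{k\kappa-1}$. Induction in \eqref{eqn:recursion} gives $a_j\le C2^{j\kappa}$. Thus $\gamma_A\le\max(\gamma_A-1,\sigma_B)$, and so $\gamma_A\le\sigma_B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:osc}, given Theorem~\ref{thm:general}]
The preceding proof applies to suprema over a family. So there is $\kappa<1-\theta$ with $M_j^{A_Q}(p)\le C2^{j\kappa}$, uniformly over all permitted matrices $A_Q$. Given an $A$-solution $u$ in $\wh{3Q}$, let $h$ be the $A_{2Q}$-solution in $\wh{2Q}$ with the boundary values of $u$. The energy, H\"older and Meyers inequalities give $e(u-h,2Q)\le C\varepsilon^ce(u,3Q)$ with $c>0$. Applying \eqref{eqn:M} to $h$ in the cubes of $\G_1(Q)$, we get $M^A_j(p)\le C2^{j\kappa}+C_j\varepsilon^c$. This is less than $2^{j(1-\theta)}$ if we choose $j$ large and then $\varepsilon$ small. By Lemma~\ref{lem:basic}, $\gamma_A(1/p)<1-\theta$. The same argument applies to $A^*$, $p'$ and $\theta'$.
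\end{proof}

\section{Boundedness of Integral Operators}\label{sec:bounded}

In this section $A$ is any elliptic matrix and $(\theta,1/p)\in\RR_A$. In the spirit of \cite{She05}, we use local estimates on solutions in place of kernel bounds. Choose $\kappa$, $\kappa^*$ with
\[\gamma_A(1/p)<\kappa<1-\theta,\qquad\gamma_{A^*}(1-1/p)<\kappa^*<\theta.\]
Let $F\in L^2\cap L(p,\theta,q)$. For a dyadic cube $P$ put
\[w(P)=\ell(P)^{1-\theta+n/p},\qquad b_P=\sum_{k\ge0}2^{-k(1-\kappa^*)}\av{F_S}_{p,P,k}.\]
For fixed $k$, the $\ell^p$ norm of $w(P)\av{F_S}_{p,P,k}$ is $2^{k(1-\theta)}\|F\|_{L(p,\theta,q)}$. Since $\kappa^*<\theta$,
\begin{equation}\label{eqn:b}
\|w(P)b_P\|_{\ell^p}\le C\|F\|_{L(p,\theta,q)}.
\end{equation}
Here and below, if $p<1$ we sum $p$th powers.

\begin{lem}\label{lem:dual}
We have $\|\nabla\Pi(\1_{\wh P}F)\|_{L^2(\R^{n+1}\setminus\wh{3P})}\le C|\wh P|^{1/2}b_P$.
\end{lem}

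\begin{proof}
Let $H$ vanish in $\wh{3P}$, with $\|H\|_2=1$. Then $v=\Pi^{A^*}H$ is an $A^*$-solution in $\wh{3P}$, and $e(v,3P)\le C|\wh P|^{-1/2}$. By \eqref{eqn:meyers} with exponent $q'$,
\[|\av{\nabla\Pi(\1_{\wh P}F),H}|\le\int_{\wh P}|F||\nabla v|\le C|\wh P|\sum_{k\ge0}2^{-k}\av{F_S\,e(v,3S)}_{1,P,k}.\]
By H\"older's inequality, together with \eqref{eqn:lp} if $p<1$, the last average is at most $C2^{k\kappa^*}\av{F_S}_{p,P,k}\,e(v,3P)$.
\end{proof}

\begin{prp}\label{prp:bounded}
The operator $\nabla\Pi$ is bounded on $L(p,\theta,q)$.
\end{prp}

\begin{proof}
Let $P^{(i)}$ be the $i$th dyadic ancestor of $P$, and let $\ell=\ell(P)$. Set
\[\Omega(P)=3P^{(2)}\times(-4\ell,4\ell),\qquad c_P=\sum\bigl\{b_S:S\subset3P^{(3)}\text{ dyadic},\ \ell/8\le\ell(S)\le8\ell\bigr\}.\]
The numbers $c_P$ also satisfy \eqref{eqn:b}. Let $u^P=\Pi(\1_{\Omega(P^{(1)})\setminus\Omega(P)}F)$, which is a solution in $\Omega(P)\supset\wh{4P}$. We claim that
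\begin{equation}\label{eqn:local}
e(u^P,3P)\le Cc_P,\qquad\bigl(\nabla\Pi(\1_{\Omega(P)}F)\bigr)_P\le Cc_P.
\end{equation}

The set $\Omega(P^{(1)})$ is tiled by boundedly many boxes $\wh S$ with $\ell(S)=\ell/8$ and sets $W(S)$ with $\ell/4\le\ell(S)\le8\ell$, and $\Omega(P)$ is a union of tiles. For a tile $W(S)$ we use $L^q$ boundedness of $\nabla\Pi$ and the bound $F_S\le b_S$. For a tile $\wh S$ we use Lemma~\ref{lem:dual}. This is possible because $\wh{3S}$ is at distance at least $\ell/8$ from $W(P)$, and also from $\wh{3P}$ if the tile lies outside $\Omega(P)$. Where the resulting exponent of integration is too small, the potential is a solution near the set in question, and \eqref{eqn:meyers} raises the exponent. This proves \eqref{eqn:local}.

For each dyadic $R$, the sets $\Omega(R^{(j)})$ increase to $\R^{n+1}$. Therefore
\[(\nabla\Pi F)_R\le Cc_R+C\sum_{j\ge0}e(u^{R^{(j)}},3R).\]
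For fixed $j$ and $P$, the $\ell^p$ norm of $w(R)e(u^P,3R)$ over $R\in\G_j(P)$ is
\[2^{-j(1-\theta)}w(P)\av{e(u^P,3R)}_{p,P,j}\le C2^{-j(1-\theta-\kappa)}w(P)c_P.\]
Take the $\ell^p$ norm in $P$ and sum in $j$.
\end{proof}

In particular \eqref{eqn:N} holds. For any elliptic $A$, the bound \eqref{eqn:N} implies \eqref{eqn:SD}: use harmonic extensions in \eqref{eqn:reduce}. We have now proved sufficiency in Theorem~\ref{thm:general}, and the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) in Theorem~\ref{thm:independent}.

\section{Approximation of Solutions and Necessity of the Conditions}\label{sec:necessary}

Boundedness of the potentials gives information only about certain special solutions. We transfer it to all solutions by approximation. We treat two cases at once. In each we specify a class of \emph{test fields} $F$ with a size function $|F|_*$, a seminorm $\omega(u,R)$, and a class of \emph{relevant} solutions.

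\smallskip\noindent\emph{Case V.} The matrix $A$ is arbitrary. Test fields are bounded and compactly supported, and $|F|_*=|F|$. We set $\omega(u,R)=\fint_{\wh{2R}}|\nabla u|$. All $A$-solutions are relevant.

\smallskip\noindent\emph{Case B.} The matrix $A$ is $t$-independent, $n\ge2$ and $p\ge2$. Test fields are $F=\1_+(G+A\nabla\Phi)$ with $G,\Phi\in C_0^\infty(\R^{n+1})$ and $\Div G=0$, and $|F|_*=|G|+|\nabla\Phi|$. We set
\[\omega(u,R)=\ell(R)^{-1}\inf_c\Bigl(\fint_{2R}|\Tr u-c|^2\Bigr)^{1/2}.\]
The $t$-independent $A$-solutions are relevant.

\smallskip
In both cases $\omega(u,R)\le Ce(u,3R)$ for all $u$. For relevant solutions $e(u,R)\le C\omega(u,R)$, by \eqref{eqn:meyers} or the Caccioppoli inequality.

\subsection{A Runge-type lemma}
Runge approximation is classically proved by duality from unique continuation \cite{Lax56}, which is not available for rough coefficients. In Case B we use analyticity in $t$ instead. This gives approximation up to a small power of the radius, which suffices.

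\begin{lem}\label{lem:runge}
For every sufficiently small $r>0$ there is a constant $C_r$ with the following property. For each $A$-solution $u$ in a box $\wh Q$ there is a test field $F$ with
\[|F|_*\le C_r\,e(u,Q)\,\1_{\wh Q\setminus\wh{rQ}},\qquad e(u-\Pi F,rQ)\le r\,e(u,Q).\]
\end{lem}

\begin{proof}
Rescale so that $Q=(-1/2,1/2)^n$, and let $r<1/8$. Let $\Delta=Q\setminus\overline{rQ}$. Let $U$ be the interior of $\wh Q\setminus\wh{rQ}$ in Case V, and $U=\Delta\times(-1,1)$ in Case B. We use only test fields for which $F$, or $G$ and $\Phi$, are supported in $U$.

Suppose the lemma fails for $r$. Then there are rescalings $A_j$ of $A$, and $A_j$-solutions $u_j$ with mean zero and $e(u_j,Q)=1$, that cannot be approximated with $|F|_*\le j$. By the Hahn-Banach theorem there are unit vectors $H_j\in L^2(\wh{rQ})$ such that $v_j=\Pi^{A_j^*}H_j$ satisfies
\begin{equation}\label{eqn:HB}
C\ge|\av{\nabla u_j,H_j}|\ge r^{(n+3)/2}+\sup_{|F|_*\le j}|\av{F,\nabla v_j}|.
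\end{equation}
The gradients $\nabla v_j$ are bounded in $L^2$. After adding constants and passing to a subsequence, $v_j\to v$ in $L^2_{loc}$ and $\nabla v_j\rightharpoonup\nabla v$. Let $\eta\in C_0^\infty(\wh Q)$ equal $1$ on $\wh{Q/2}$. Then
\[\av{\nabla u_j,H_j}=\int A_j\nabla(\eta u_j)\cdot\nabla\bar v_j=\int A_j(u_j\otimes\nabla\eta)\cdot\nabla\bar v_j-A_j\nabla u_j\cdot(\bar v_j\otimes\nabla\eta).\]
By the Caccioppoli inequality for $v_j$, whatever additive constant is chosen,
\begin{equation}\label{eqn:shell}
r^{(n+3)/2}\le C\|v\|_{L^2(\wh Q\setminus\wh{Q/4})},
\end{equation}
with $C$ independent of $r$. In Case V, \eqref{eqn:HB} shows that $v$ is constant on $U$, contradicting \eqref{eqn:shell}.

Consider Case B. Take $G=(-\chi'(t)\psi(x),\chi(t)\Div\psi(x))$ and $\Phi=0$ in \eqref{eqn:HB}. We find that $\Tr v$ is constant on the connected set $\Delta$, and we normalize this constant to be $0$. Taking $G=0$, we find that $(A_j^*\nabla v_j)_\perp(\cdot,0)\to0$ as distributions on $\Delta$. The solutions $\partial_tv_j$ are bounded in $W^{1,2}_{loc}(U)$, so $\nabla v_j(\cdot,0)$ is bounded in $L^2_{loc}(\Delta)$. By compactness,
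\[\Tr v_j\to0\text{ in }H^{1/2}_{loc}(\Delta),\qquad(A_j^*\nabla v_j)_\perp(\cdot,0)\to0\text{ in }H^{-1/2}_{loc}(\Delta).\]
Let $\Omega\Subset U$ be a ball centered on $\Delta$. Choose $y_j\to0$ in $W^{1,2}(\Omega)$ with the same trace on $\R^n\cap\Omega$ as $v_j$. Then $\1_+(v_j-y_j)\in W^{1,2}(\Omega)$, and $\Div A_j^*\nabla(\1_+(v_j-y_j))\to0$ in $W^{-1,2}(\Omega)$. Correcting by the Lax-Milgram lemma, we see that $\1_+v$ is an $L^2(\Omega)$ limit of $A_j^*$-solutions.

Any such limit $z$ is real analytic in $t$, with values in $L^2_{loc}(dx)$. Indeed, $k$ applications of the Caccioppoli inequality give $\|\partial_t^kz\|_2\le C^{k+1}k!$ on compact subsets. Since $\1_+v$ vanishes for $t<0$, it vanishes in $\Omega$. The function $v$ is itself such a limit in $\Delta\times\R$. Hence $v=0$ in $\Delta\times\R$.

Let $I(T)=\int_{Q\times\{|t|>T\}}|v|^2$. The Poincar\'e inequality in $x$ gives $I(T)\le Cr^2\int_{Q\times\{|t|>T\}}|\nabla v|^2\le C$. The inequality $\|\eta\nabla v\|_2\le C\|v\nabla\eta\|_2$, for cutoffs $\eta$ supported in $|t|>r$, passes from $v_j$ to $v$. A cutoff in $x$ costs nothing, since $v=0$ over $\Delta$. So $I(T+h)\le Cr^2h^{-2}I(T)$ for $T\ge1/8$. Using $n+2$ equal steps, we get $I(1/4)\le Cr^{2n+4}$. This contradicts \eqref{eqn:shell} if $r$ is small.
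\end{proof}

\subsection{From potentials to profiles}
For $0\le J\le\infty$ let
\[\|u\|_{Q,J}=\bigl\|\bigl(2^{-j(1-\theta)}\av{\omega(u,R)}_{p,Q,j}\bigr)_{0\le j\le J}\bigr\|_{\ell^p}.\]

\begin{prp}\label{prp:necessary}
In Case V or Case B, suppose that
\begin{equation}\label{eqn:H}
\ell(Q)^{1-\theta+n/p}\|\Pi F\|_{Q,\infty}\le C\bigl\||F|_*\bigr\|_{L(p,\theta,\infty)}
\end{equation}
for all cubes $Q$ and all test fields $F$. Then $\gamma_A(1/p)<1-\theta$.
\end{prp}

\begin{proof}
\emph{Step 1: all solutions are regular.} For finite $J$, let $Y_J<\infty$ be the best constant in $\|u\|_{Q,J}\le Y_J\,e(u,3Q)$, over all $Q$ and all $A$-solutions in $\wh{3Q}$. Let $r=3\cdot2^{-i}$ be small and let $e(u,3Q)=1$. For $P\in\G_i(Q)$, apply Lemma~\ref{lem:runge} to the cube $2^iP\subset2Q$. This writes $u=\Pi F+z$, where $z$ is a solution in $\wh{3P}$ with $e(z,3P)\le Cr$. By \eqref{eqn:H}, $\|\Pi F\|_{P,\infty}\le C_r$. Hence
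\[\|u\|_{Q,J}\le C_r+C\max_P\|u\|_{P,J}\le C_r+CrY_J.\]
Taking $r$ small, we see that $Y=\sup_JY_J$ is finite.

Now let $u$ be relevant, and put $a_j=2^{-j(1-\theta)}\av{e(u,3R)}_{p,Q,j}$. If $j\ge3$, then $\wh{3R}$ is covered by at most $2^n$ boxes $\wh{R'}$, where $R'\subset2Q$ belongs to the grid generated by $Q$ and $\ell(R')=4\ell(R)$. We have $e(u,R')\le C\omega(u,R')$. Applying the bound $Y$ in the grid cubes of side $\ell(Q)/2$ that tile $2Q$, we obtain
\begin{equation}\label{eqn:summable}
\|a_j\|_{\ell^p}\le Ca_0.
\end{equation}
By Lemma~\ref{lem:tangential}, relevant solutions determine $\gamma_A$ in both cases. So $\gamma_A(1/p)\le1-\theta$, and it remains to exclude equality.

\emph{Step 2: $p<\infty$.} We argue as in Datko's stability theorem \cite{Dat70}. Applying \eqref{eqn:summable} in each cube of $\G_i(Q)$ gives $\sum_{j\ge i}a_j^p\le Ca_i^p$. These tail sums therefore decay geometrically, at a rate independent of $u$ and $Q$. So $\gamma_A(1/p)<1-\theta$.

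\emph{Step 3: $p=\infty$.} Suppose $\gamma_A(0)=1-\theta$, and let $J$ be large. By Lemma~\ref{lem:basic}, the constant $M_J(\infty)$ for relevant solutions is at least $2^{J(1-\theta)}$. After rescaling, we have a unit cube $Q$, a relevant solution with $e(u,3Q)=1$, and a grid cube $R'$ of side $2^{2-J}$ touching $Q$, such that
\[\omega(u,R')\ge c\,2^{J(1-\theta)}.\]
For $i_0\le i\le J-2$, where $i_0=i_0(r)$ is large, let $P_i\supset R'$ be the grid cube of side $2^{-i}$. By \eqref{eqn:summable}, every small cube $P\subset\frac32Q$ satisfies $e(u,P)\le C\ell(P)^{\theta-1}$. Lemma~\ref{lem:runge}, applied to $(3/r)P_i$, gives test fields $F_i$ with
\[|F_i|_*\le C_r2^{i(1-\theta)}\1_{\{|t|\le3\cdot2^{-i}/r\}},\qquad e(u-\Pi F_i,3P_i)\le Cr2^{i(1-\theta)}.\]
By Step 1, $\omega(u-\Pi F_i,R')\le CYr2^{J(1-\theta)}$. Fix $r$ with $CYr\le c/2$. Then $F=\sum_iF_i$ satisfies
\[\omega(\Pi F,R')\ge(J-1-i_0)\,\frac c2\,2^{J(1-\theta)},\qquad|F|_*\le C_r|t|^{\theta-1}.\]
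For large $J$ this contradicts \eqref{eqn:H} for the cube $R'$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:general}]
Under \eqref{eqn:natural}, \cite[Theorem~6.1]{BM16} states that
\[\Bigl\|\Bigl(\ell(R)^{1-\theta+n/p}\fint_{\wh R}|H|\Bigr)_{R\text{ dyadic}}\Bigr\|_{\ell^p}\le C\|H\|_{L(p,\theta,1)}.\]
Any box is covered by boundedly many dyadic boxes of comparable size. So boundedness of $\nabla\Pi$ on $L(p,\theta,q)$ gives \eqref{eqn:H} in Case V, and $\gamma_A(1/p)<1-\theta$. By duality $\nabla\Pi^{A^*}$ is bounded on $L(p',\theta',q')$, and so $\gamma_{A^*}(1/p')<1-\theta'$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:independent}]
Only (c)$\Rightarrow$(a) remains. If $n=1$, then $A_\parallel u'$ is constant for each $A_\parallel$-solution. Both profiles then vanish on $[0,\infty)$, and there is nothing to prove. Let $n\ge2$.

Suppose $p\ge2$, so that $\gamma_{A^*}(1/p')=0$. For a test field of Case B, \eqref{eqn:reduce} gives $\Pi F=\s g+\D f+\Phi$ in $\R^{n+1}_+$. By \eqref{eqn:SD} and \eqref{eqn:trace},
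\begin{equation}\label{eqn:traceF}
\|\Tr\Pi F\|_{\dot B^{p,p}_\theta}\le C\bigl\||F|_*\bigr\|_{L(p,\theta,\infty)}.
\end{equation}
The left side is comparable to $(\iint|\Tr\Pi F(x)-\Tr\Pi F(y)|^p|x-y|^{-n-p\theta}\,dx\,dy)^{1/p}$, or to the H\"older seminorm if $p=\infty$. By Jensen's inequality it controls the left side of \eqref{eqn:H}. Proposition~\ref{prp:necessary} gives (a).

Suppose $p<2$, so that $\gamma_A(1/p)=0$. If $F\in L^2$ is supported in the upper half-space, then $\av{g,\Tr\Pi^{A^*}F}=\av{\nabla\s g,F}$. By duality, the bound on $\s$ gives \eqref{eqn:traceF} for $A^*$, $p'$ and $\theta'$. Again Proposition~\ref{prp:necessary} gives (a).
\end{proof}

\section{Operators with Prescribed Profiles}\label{sec:construct}

In this section we prove Theorem~\ref{thm:classification}. All matrices are scalar and defined on $\R^n$, $n\ge2$. The construction nests neutral inclusions, a device from the theory of composites (see \cite[Chapter~7]{Mil02}), much as radial stretchings are nested in \cite{Ast94}. To control all solutions we compare them with harmonic coordinates, following \cite{AL87}.

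A smooth elliptic matrix $D$ is \emph{neutral} if $D=I$ outside the unit ball and there is a map $\Phi:\R^n\to\mathbb C^n$, whose components are $D$-solutions, with $\Phi(x)=x$ outside the unit ball. By rescaling we define neutrality in a ball $K$, and the associated map $\Phi^K$. A \emph{core} is a ball inside the unit ball on which $D=I$ and $\Phi(x)=Mx+c$. We call $M$ its \emph{gain}. If neutral matrices are inserted in disjoint balls $K$ inside a core, the result is again neutral: replace $\Phi$ by $M\Phi^K+c$ in each $K$.

\subsection{Arrays of neutral inclusions}

\begin{lem}\label{lem:array}
Let $B$ be neutral in each of the balls $K_i=B(x_i,1)$ and equal to $I$ elsewhere, where $|x_i-x_j|\ge d$ for $i\ne j$. There are $d_0\ge10$ and $C$, depending only on $n$, $\lambda$, $\Lambda$, such that the following hold if $d\ge d_0$.
\begin{enumerate}
\item[(a)] If $u$ is a $B$-solution or a $B^*$-solution in $B(y,R)$, then $E(u,B(y,r))\le CE(u,B(y,R))$ for $1\le r\le R$.
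\item[(b)] If $u$ is a $B$-solution in $B(x_i,d/2)$, then for some $\xi\in\mathbb C^n$
\[|\xi|+d\,E(u-\xi\cdot\Phi^{K_i},2K_i)\le CE(u,B(x_i,d/2)).\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde B$ be whichever of $B$, $B^*$ is in question. Put $k=2$ in the first case and $k=1$ in the second. Let $\tilde B_i$ equal $\tilde B$ on $K_i$ and $I$ elsewhere. Define $u_i\in\dot W^{1,2}(\R^n)$ by $\Delta u_i=\Div((I-\tilde B_i)\nabla u)$. Then $h_i=u-u_i$ is harmonic near $K_i$, and
\begin{equation}\label{eqn:scatter}
\Div\tilde B_i\nabla u_i=\Div((I-\tilde B_i)\nabla h_i).
\end{equation}
Let $o_i=\sup_{2K_i}|\nabla^kh_i|$. We claim that
\begin{equation}\label{eqn:decay}
|\nabla^ku_i(x)|\le Co_i|x-x_i|^{-n-1}\quad\text{outside }2K_i.
\end{equation}

If $k=2$, let $\xi_i=\nabla h_i(x_i)$. The function $\xi_i\cdot(\Phi^{K_i}-x)$ vanishes outside $K_i$ and solves \eqref{eqn:scatter} with $\xi_i$ in place of $\nabla h_i$. Its difference from $u_i$ thus has $\dot W^{1,2}$ norm at most $Co_i$. This gives \eqref{eqn:decay}, and also $|\nabla u_i|\le Co_i|x-x_i|^{-n}$ outside $2K_i$. It gives (b) as well, with $\xi=\xi_i$: there $h_i$ is harmonic in $B(x_i,d/2)$, so $|\xi_i|+d\,o_i\le CE(u,B(x_i,d/2))$.

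If $k=1$, let $\varphi=\xi\cdot\Phi^{K_i}$ with $\xi$ arbitrary. Both $\varphi-\xi\cdot x$ and the divergence free field $B\nabla\varphi-\xi$ vanish just outside $K_i$. So
\[\int_{K_i}B^*\nabla u\cdot\bar\xi=\int_{K_i}B^*\nabla u\cdot\nabla\bar\varphi=\int_{K_i}\nabla u\cdot\overline{B\nabla\varphi}=\int_{K_i}\nabla u\cdot\bar\xi.\]
Thus $(I-\tilde B_i)\nabla u$ has mean zero. By \eqref{eqn:scatter} its $L^2$ norm is at most $Co_i$, and \eqref{eqn:decay} follows.

To prove (a), we may assume that $R$ is large and $E(u,B(y,R))=1$. For a ball $\Omega\subset B(y,R)$, the function $h=u-\sum_{K_j\subset\Omega}u_j$ is harmonic at points of $\Omega$ farther than $2$ from $\partial\Omega$, and $E(h,\Omega)\le CE(u,\Omega)$. Let $\delta_i=R-|x_i-y|$. If $\delta_i\ge40$, we take $\Omega=B(x_i,\delta_i/2)$ and find
\[o_i\le C\delta_i^{1-k}(R/\delta_i)^{n/2}+Cd^{-n-1}\max\{o_j:\delta_j\ge\delta_i/2\}.\]
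If $4\le\delta_i<40$, then $o_i\le CR^{n/2}$ by interior estimates. So $o^*=\max_{\delta_i\ge4}o_i\delta_i^{k-1}(\delta_i/R)^{n/2}$ satisfies $o^*\le C+Cd^{-n-1}o^*$, and $o^*\le C$ for large $d$.

Finally take $\Omega=B(y,3R/4)$, in which $o_j\le CR^{1-k}$. For $x\in B(y,R/2)$,
\[|\nabla h(x)|+\sum_{K_j\subset\Omega,\ x\notin2K_j}|\nabla u_j(x)|\le C.\]
(If $k=2$, the sum is $O(R^{-1}\log R)$.) In $B(y,R/2)$ this bounds $\nabla u$ outside the balls $2K_i$, and $\nabla h_i$ in $2K_i$. By \eqref{eqn:scatter} it also bounds $E(u,2K_i)$ when $2K_i\subset B(y,R/2)$. This proves (a) for $r\le R/4$, and larger $r$ are trivial.
\end{proof}

\subsection{The basic inclusion}
Let $a_0=n/2$ in the complex case and $a_0=1$ in the real case. If $u$ is a solution in a ball $2K$, and $\Omega\subset K$ is a ball whose radius is $\rho$ times that of $K$, then
\begin{equation}\label{eqn:maximal}
E(u,\Omega)\le C\rho^{-a_0}E(u,2K).
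\end{equation}
This is trivial in the complex case. In the real case it follows from Moser's local bound and the Caccioppoli inequality. We need inclusions that nearly attain \eqref{eqn:maximal}.

\begin{lem}\label{lem:inclusion}
Let $\varepsilon>0$. For arbitrarily small $\rho$ there is a neutral matrix $D$, real in the real case, with ellipticity constants independent of $\rho$, that has at least $\rho^{2a_0-n+\varepsilon}$ disjoint cores of radius $\rho$. These cores have a common diagonal gain $M$, and $\mu=\|M\|\ge\rho^{\varepsilon-a_0}$. We may require either one of the following:
\begin{enumerate}
\item[(a)] $D=D^T$;
\item[(b)] if $B$ has the same ellipticity constants and equals $D$ outside the cores, then $E(v,\Omega)\le\rho\,E(v,B(0,1))$ for each core $\Omega$ and each $B^*$-solution $v$ in $B(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\beta>0$ much smaller than $\varepsilon$. Constants below are independent of the small parameter $\delta$. We write $r=|x|$ and $\tau=\log r$. Each matrix that we construct will be neutral in a ball of fixed radius, which we then rescale to $1$.

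\emph{Step 1: gluing.} If an elliptic $D$ equals $I$ for $r\ge2$, the Lax-Milgram lemma gives unique solutions $\Phi_i$ with $\Phi_i-x_i\in\dot W^{1,2}$ tending to $0$ at infinity. For $r\ge4$ they satisfy $|\Phi-x|\le Cr^{1-n}$ and $|\nabla(\Phi-x)|\le Cr^{-n}$.

Suppose that $D=I$ on an annulus $\{R<r<4R\}$, that $\Phi$ is any $n$-tuple of entire $D$-solutions, and that $|\nabla(\Phi-x)|$ is sufficiently small on the annulus. Rescale so that $R=1$, and subtract a constant so that $\Phi-x$ is small too. Each field $\nabla(\Phi_i-x_i)$ is divergence free there, with zero flux through spheres. On $\{2\le r\le3\}$ it therefore equals $\Div\Theta_i$ for a small smooth antisymmetric matrix $\Theta_i$. Let $\chi$ be a radial cutoff that passes between $0$ and $1$ in this smaller annulus, and define
\[\Phi'=x+\chi(\Phi-x),\qquad D'\nabla\Phi_i'=e_i+\Div(\chi\Theta_i).\]
Then $D'$ is close to $I$, equals $I$ where $\chi$ is locally $0$ or $1$, and has the $\Phi_i'$ as solutions. In this way we may join $(D,\Phi)$ on either side of the annulus to $(I,x)$ on the other. In particular, gluing at a large fixed radius makes any smooth $D$ as above neutral.

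\emph{Step 2: the complex case of \textup{(a)}.} This is a variant of the radial examples in \cite{Mey63,Fre08}. Choose $\zeta$ with $\re\zeta>0$ and $(n-1)\zeta^2=(\beta+i)^2-(n/2-1)^2$. Let $D_0$ be multiplication by $\zeta^{-1}$ in the radial direction and by $\zeta$ in the tangential directions. Set
\begin{equation}\label{eqn:cut}
D=I+\chi_\delta(D_0-I),
\end{equation}
where $\chi_\delta$ is a smooth radial cutoff, equal to $1$ for $2\delta\le r\le1$ and supported in $\delta\le r\le2$. By symmetry $\Phi=f(r)x/r$, and $f=Mr$ for $r\le\delta$. For $2\delta<r<1$, $f$ is a combination of the powers $r^{1-n/2\pm(\beta+i)}$. The two transition regions have bounded length in $\tau$. The differential equation for $f$ thus gives $|f(R)|\le C_R|M|\delta^{n/2-\beta}$. Since $|f(R)|\ge1$ for a fixed large $R$, we have $|M|\ge c\delta^{\beta-n/2}$. Now glue at a large radius. Averaging $\Theta$ over $O(n)$ makes $D'$ equivariant under $O(n)$, and hence symmetric. There is one core, of radius comparable to $\delta$.

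\emph{Step 3: the real case of \textup{(a)}.} We stretch radially in two variables, and switch off the stretching slowly in the others. Write $y=(y',y'')\in\R^2\times\R^{n-2}$ and $s=|y'|$. Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,0]$ and $\eta'=1$ on $[1,\infty)$. For small $\epsilon_0$, choose a smooth $\varrho(y'')\in[\delta,1]$ with
\[\varrho=\delta\text{ for }|y''|\le1,\qquad\varrho=1\text{ for }|y''|\ge C(\epsilon_0),\qquad|\nabla\varrho|^2+\varrho|\nabla^2\varrho|\le\epsilon_0^2.\]
A smooth truncation of $\delta+\delta\eta(c(|y''|-1)/\delta)$ with $c$ small will do; if $n=2$, then $\varrho=\delta$. Define
\begin{gather*}
R=s\exp\Bigl(-(1/\beta-1)\bigl(\eta(\log(1/s))-\eta(\log(\varrho^\beta/s))\bigr)\Bigr),\\
X(y)=(Ry'/s,\,y''),\qquad\psi(y)=-\int_s^1\frac{R(z,y'')^2-z^2}{2z}\,dz.
\end{gather*}
Then $1\le s\partial_sR/R\le1/\beta$. We have $R=s$ if $s\ge1$ or $\varrho=1$, and $R=\varrho^{1-\beta}s$ if $s\le\varrho^\beta/e$. The symmetric matrix
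\[S=\begin{pmatrix}(1+\Delta''\psi)I&-\nabla'\nabla''\psi\\-\nabla''\nabla'\psi&(1+\Delta'\psi)I\end{pmatrix}\]
has divergence free columns, and $1+\Delta'\psi=R\,\partial_sR/s\approx(R/s)^2$.

The function $R$ depends on $y''$ only where $s\le\varrho^\beta$, and there $R\le C\varrho^{1-\beta}s\le C\varrho$. In that set $|\nabla''R|\le C\epsilon_0R/\varrho$ and $|(\nabla'')^2R^2|\le C\epsilon_0^2R^2/\varrho^2$. It follows that
\[|\nabla''R|\le C\epsilon_0,\qquad|\nabla'\nabla''\psi|\le C\epsilon_0R/s,\qquad|\Delta''\psi|\le C\epsilon_0^2.\]
For small $\epsilon_0$, therefore, $S\approx\mathrm{diag}(I,(R/s)^2I)$. Let $J$ be the Jacobian matrix of $X$. Its $2\times2$ block has singular values comparable to $R/s$. So the symmetric matrix $D$ given by $D\circ X=JSJ^T/\det J$ is elliptic, uniformly in $\delta$. The components of $\Phi=X^{-1}$ are $D$-solutions, and $(D,\Phi)=(I,x)$ outside a fixed ball. On $\{|x'|<\delta/e,\ |x''|<1\}$ we have $D=I$ and $\Phi=(\delta^{\beta-1}x',x'')$. This set contains at least $c\delta^{2-n}$ disjoint balls of radius $\delta/e$. This proves (a).

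\emph{Step 4: an inclusion that shields only adjoint solutions.} Let $\Gamma$ be the group of signed permutations of the coordinates if $n\ge3$, and the group generated by $x_1\mapsto-x_1$ if $n=2$. Let $U\subset\mathbb S^{n-1}$ be a small cap centered at $(1,\dots,1)/\sqrt n$. Choose a smooth connected domain $Z\subset\mathbb S^{n-1}$ and a smooth tangent field $V$, both $\Gamma$-invariant, such that $\overline Z\cap\overline U=\emptyset$ and $\Div_SV\ge1$ outside $Z$. Explicitly:
\begin{itemize}
\item If $n\ge3$, then $Z$ is the complement of the $2^n$ images of a slightly larger closed cap. On each of these caps, $V$ is the gradient of the squared distance to the center.
\item If $n=2$, then $Z$ is a short arc around $-e_2$. Outside $Z$, $V$ is the gradient of the squared distance to $e_2$.
\end{itemize}
Let $f>0$ be the first Dirichlet eigenfunction of $U$, with eigenvalue $\lambda_1$. It decreases away from the center, so $(n-2)V\cdot\nabla_Sf\le0$. Fix $\varkappa\ge\max(\lambda_1,(n+3)/\beta)$. Let $b\ge1$ be smooth and $\Gamma$-invariant, equal to $1$ on $U$, and very large on $Z$. Define the real elliptic matrix $D_0$ by
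\[rD_0\nabla u=(u_\tau-\varkappa V\cdot\nabla_Su)\,x/r+b\nabla_Su+\varkappa u_\tau V,\]
and define $D$ by \eqref{eqn:cut}.

Let $B$ be elliptic and equal to $D_0$ for $2\delta<r<1$, and let $v$ be a $B^*$-solution in the unit ball. Put $\mathcal E(\tau)=\re\int_{B(0,r)}B^*\nabla v\cdot\nabla\bar v$, and let $c(\tau)$ be the mean of $v(r\,\cdot)$ over $Z$. Testing with $v-c(\tau)$ and integrating by parts on the sphere, we get for $2\delta<r<1$
\begin{align*}
r^{2-n}\mathcal E&=\int_{\mathbb S^{n-1}}\re\bigl(v_\tau\overline{(v-c)}\bigr)-\frac\varkappa2(\Div_SV)|v-c|^2\\
&\le\frac1{2\varkappa}\int_{\mathbb S^{n-1}}|v_\tau|^2+C\varkappa\int_Z|v-c|^2.
\end{align*}
Also $r^{2-n}\mathcal E'=\int|v_\tau|^2+b|\nabla_Sv|^2$. If $b$ is large enough on $Z$, the Poincar\'e inequality on $Z$ gives $\mathcal E'\ge2\varkappa\mathcal E$. Hence
\begin{equation}\label{eqn:shield}
\|\nabla v\|_{L^2(B(0,2\delta))}\le C\delta^\varkappa\|\nabla v\|_{L^2(B(0,1))}.
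\end{equation}

In contrast, the solution $\Phi_1$ of Step 1 is not damped. The map $\Phi$ commutes with $\Gamma$. So $\Phi_1$ is odd in $x_1$, and by the maximum principle it is positive for $x_1>0$. By Harnack's inequality $\Phi_1\ge c$ on $U$. We compute
\[r^2\Div D_0\nabla u=u_{\tau\tau}+(n-2+\varkappa\Div_SV)u_\tau+\Div_S(b\nabla_Su)-(n-2)\varkappa V\cdot\nabla_Su.\]
Thus $(r-2\delta)f(x/r)$ is a subsolution in $\{2\delta<r<1,\ x/r\in U\}$, and $\Phi_1\ge c(r-2\delta)f$ there. Harnack's inequality now gives $\Phi_1(\delta e_1/2)\ge c\delta$. In $B(0,\delta)$ the function $\Phi_1$ is harmonic, odd in $x_1$ and positive for $x_1>0$. By the Poisson formula,
\[\sup\nolimits_{B(0,\delta/2)}|\Phi_1|\le C\delta\,\partial_1\Phi_1(0).\]
The Jacobian matrix $M$ of $\Phi$ at $0$ is diagonal by symmetry, and we have shown that $M_{11}\ge c$.

We claim that $M$ is invertible and $|\nabla(M^{-1}\Phi-x)|\le Cr/\delta$ for $r<\delta/4$. If $n\ge3$, this follows from the last display by permuting coordinates. If $n=2$, each $\Phi_i$ is the real part of a quasiregular map whose imaginary part is its stream function. This map is holomorphic near infinity with a simple pole there, so it is injective. It is also holomorphic in $B(0,\delta)$, and the claim follows from Koebe's distortion theorem.

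By Step 1 we may join $M^{-1}\Phi$ to $x$ at a radius $c\delta$, and $\Phi$ to $x$ at a large radius. We obtain a real neutral matrix satisfying \eqref{eqn:shield}. It has a core of radius comparable to $\delta$, with diagonal gain and $M_{11}\ge c$.

\emph{Step 5: proof of \textup{(b)}.} Take the matrix of Step 4 with $\delta^\beta$ in place of $\delta$, and insert in its core the matrix of Step 2 or 3. We obtain at least $c\delta^{2a_0-n}$ cores of radius $\rho\approx\delta^{1+\beta}$. Their common gain is diagonal, with $|M_{11}|\ge c\delta^{\beta-a_0}$. By \eqref{eqn:shield}, the inequality in (b) holds with the factor $C\rho^{-n/2}\delta^{\varkappa\beta}$, which is at most $\rho$ for small $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}
Choose $s_0<1/2$ that serves for both $\sigma$ and $\sigma^*$. Taking supporting lines, we write $\sigma$ as the supremum of $0$ and countably many functions $a-bs$ with
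\[0<b\le n,\qquad0<a\le s_0b,\qquad a\le\sigma(0).\]
We do the same for $\sigma^*$. Fix $\varepsilon>0$ so small that
\begin{equation}\label{eqn:eps}
(a_0-\varepsilon)/s_0-n(1+3\varepsilon)\ge2a_0-n+\varepsilon,
\end{equation}
and, in the real case, $1-\varepsilon>(1+3\varepsilon)\max(\sigma(0),\sigma^*(0))$. Take $D$ from Lemma~\ref{lem:inclusion} with $\rho$ small. We use (a) if a symmetric matrix is wanted, and (b) otherwise.

\emph{Step 1: the tree associated to a line.} Put
\[\rho_1=\rho^{1+3\varepsilon},\qquad\kappa=\mu^{-1/a},\qquad N=\lceil\kappa^b\rho_1^{-n}\rceil,\qquad\vartheta=(\kappa^b/N)^{1/n}\le\rho_1.\]
Since $\kappa^b\le\mu^{-1/s_0}$, \eqref{eqn:eps} shows that $D$ has at least $N$ cores, and that $N=1$ in the complex case. Also $\vartheta\ge\kappa$. If $N=1$, this is because $b\le n$. If $N\ge2$, then $\vartheta\ge\rho_1/2\ge\rho^{(1-\varepsilon)/a}\ge\kappa$. We may therefore choose positive integers $k_i$ inductively so that
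\[\tfrac12(\vartheta/\kappa)^i<k_0\cdots k_{i-1}\le(\vartheta/\kappa)^i.\]

The \emph{root} of the tree is a ball of radius $\ell_0=1$. Each ball $K$ of generation $i$ has radius $\ell_i$ and carries a rescaled copy of $D$. In each of $N$ of its cores, take the concentric cube of side $\rho\ell_i/(2n)$ and divide it into $k_i^n$ equal cubes. The \emph{children} of $K$ are the balls of radius $\ell_{i+1}=\vartheta\ell_i/k_i$ concentric with these cubes. We stop after finitely many generations.

The resulting matrix is neutral in each ball of the tree. The children in one core form an array as in Lemma~\ref{lem:array}, with $d=\rho/(2n\vartheta)\ge\rho^{-2\varepsilon}\ge d_0$. For each child $K'$, the ball $5K'$ lies in the concentric half of its core. Moreover,
\begin{equation}\label{eqn:count}
\kappa^i\le\ell_i<2\kappa^i,\qquad\mu=\kappa^{-a},\qquad\sum_{K'\text{ child of }K}|K'|=\kappa^b|K|.
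\end{equation}

Center roots at the points $10je_1$, $j\in\mathbb N$. At these roots place trees of every finite depth for every line of $\sigma$; we call these \emph{direct} trees. In case (b), also place the adjoints of the trees for the lines of $\sigma^*$. Let $B$ be the resulting matrix, equal to $I$ elsewhere. We will show that $\sigma_B=\sigma$. This suffices: in case (a) we have $B^*=\overline B$, and in case (b) the roles of $B$ and $B^*$ are symmetric. By continuity we need only consider $p<\infty$.

\emph{Step 2: the lower bound.} Let $Q$ be the cube of side $2$ concentric with the root $K_0$ of a direct tree. Let $u$ be the component of $\Phi^{K_0}$ that corresponds to an entry of $M$ of modulus $\mu$. It is a $B$-solution in $3Q$ with $e(u,3Q)\le C$. For each ball $K$ of generation $i$, $|\nabla u|=\mu^i$ on $2K\setminus K$. Choose $j$ with $2\ell_i\le2^{1-j}<4\ell_i$. By \eqref{eqn:count},
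\[M_j^B(p)\ge c\mu^i\kappa^{ib/p}\ge c2^{j(a-b/p)}.\]
Since $i$ is arbitrary, $\sigma_B(1/p)\ge a-b/p$. Thus $\sigma_B\ge\sigma$.

\emph{Step 3: growth from one generation to the next.} To obtain the exact profile, we must not lose even a constant factor per generation. Let $K$ be a ball of a direct tree and $u$ a $B$-solution in $2K$. Set
\[\mathcal N(u,K)=\inf_{\xi\in\mathbb C^n}\bigl(|\xi|+\rho^{-2\varepsilon}E(u-\xi\cdot\Phi^K,2K)\bigr).\]
Write $u=\xi\cdot\Phi^K+z$, and let $K'$ be a child of $K$ in the core $\Omega$. On $2K'$ we have $\xi\cdot\Phi^K=M\xi\cdot\Phi^{K'}$, up to a constant. By Lemma~\ref{lem:array} and \eqref{eqn:maximal}, there is $\xi'$ with
\[|\xi'|+\rho^{-2\varepsilon}E(z-\xi'\cdot\Phi^{K'},2K')\le CE(z,\Omega)\le C\rho^{-a_0}E(z,2K).\]
Here $C$ is independent of $\rho$, so $C\rho^{-a_0}\le\mu\rho^{-2\varepsilon}$ for small $\rho$. Therefore
\begin{equation}\label{eqn:step}
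\mathcal N(u,K')\le\mu\,\mathcal N(u,K).
\end{equation}
In an adjoint tree, Lemmas~\ref{lem:inclusion}(b) and~\ref{lem:array}(a) give instead
\begin{equation}\label{eqn:step*}
E(u,2K')\le C\rho\,E(u,K)\le E(u,2K).
\end{equation}
From now on $\rho$ is fixed and constants may depend on it, but not on the tree. In particular $\mathcal N(u,K)\approx E(u,2K)$.

\emph{Step 4: a pointwise estimate.} Let $u$ be a $B$-solution in $B(x,\ell)$, and write $E(r)=E(u,B(x,r))$. Let $\nu(x)$ be the number of balls $K$ of direct trees that satisfy $x\in4K$ and have radius in $[r,\ell]$. We claim that for each $\eta>0$,
\begin{equation}\label{eqn:pointwise}
E(r)\le C_\eta(\ell/r)^\eta\mu^{\nu(x)}E(\ell),\qquad0<r\le\ell.
\end{equation}
The tree balls with $x\in4K$ form a chain $K_0\supset\dots\supset K_h$, possibly empty. We first compare two radii $r_1\le r_2\le\ell$ lying in one of the intervals into which the $\ell_i$ divide $(0,\infty)$.
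\begin{itemize}
\item On $[1,\infty)$ we have $E(r_1)\le C_\eta(r_2/r_1)^\eta E(r_2)$. Indeed, the proportion of $B(x,R)$ on which $B\ne I$ tends to $0$ uniformly as $R\to\infty$. Comparison with a harmonic function and Meyers's estimate give $E(\epsilon R)\le(C+o(1)\epsilon^{-n/2})E(R)$, which we iterate with $\epsilon$ small.
\item On $[\ell_{i+1},\ell_i]$ we have $E(r_1)\le CE(r_2)$ by Lemma~\ref{lem:array}(a), because $B(x,\rho\ell_i/2)$ lies in a core of $K_i$.
\item On $(0,\ell_h]$ the same bound holds. If $x\in\frac34\Omega$ for a core $\Omega$ that contains children, Lemma~\ref{lem:array}(a) applies down to the radius $\ell_{h+1}$, and $u$ is harmonic in $B(x,\ell_{h+1})$. Otherwise $B$ is a rescaled copy of the smooth matrix $D$ or $D^*$ on $B(x,\rho\ell_h/8)$, and we use Schauder estimates.
\end{itemize}
If the chain is empty, then $B=I$ on $B(x,1)$ and \eqref{eqn:pointwise} follows. Otherwise it remains to pass from $\ell_i$ to $\ell_{i'}$, where $i'\ge i+2$. We have $2K_{i+1}\subset B(x,6\ell_{i+1})$ and $B(x,\rho\ell_{i'-1}/2)\subset K_{i'-1}$. Combining the second item with \eqref{eqn:step}, we get $E(\ell_{i'})\le C\mu^{i'-i}E(\ell_i)$ in a direct tree. In an adjoint tree, \eqref{eqn:step*} gives $E(\ell_{i'})\le CE(\ell_i)$. This proves \eqref{eqn:pointwise}.

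\emph{Step 5: the upper bound.} Let $u$ be a $B$-solution in $3Q$. Put $\ell=\ell(Q)$ and $r=3\sqrt n\,2^{-j}\ell$, where $j$ is so large that $r\le\ell$. If $x\in R\in\G_j(Q)$, then $3R\subset B(x,r)$ and $B(x,\ell)\subset3Q$. By \eqref{eqn:pointwise},
\[\av{e(u,3R)}_{p,Q,j}\le C_\eta2^{j\eta}\Bigl(\fint_Q\mu^{p\nu(x)}\,dx\Bigr)^{1/p}e(u,3Q).\]

In each direct tree consider the first generation of radius at most $\ell$. Those of its balls $K$ for which $4K$ meets $Q$ are disjoint, and their total volume, over all trees, is at most $C|Q|$. If $\nu(x)>h\ge0$, then $x\in4K'$ for a descendant $K'$ of such a ball, $h$ generations later, and $\kappa^{-h}\le C2^j$ for that tree. By \eqref{eqn:count}, these descendants of $K$ have total volume $\kappa^{hb}|K|$, and
\[\mu^{ph}\kappa^{hb}=\kappa^{-hp(a-b/p)}\le C2^{jp\sigma(1/p)}.\]
Since $\kappa\le\rho$, only $O(j)$ values of $h$ occur. Hence $\fint_Q\mu^{p\nu}\le Cj\,2^{jp\sigma(1/p)}$. As $\eta$ is arbitrary, $\sigma_B(1/p)\le\sigma(1/p)$.

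This proves the first part of Theorem~\ref{thm:classification}. Taking $A=\mathrm{diag}(B,1)$, acting on each component in the case of systems, and applying Theorem~\ref{thm:independent}, we see that every listed region occurs. By Lemmas~\ref{lem:basic} and~\ref{lem:tangential}, no other region does. \qed

\begin{thebibliography}{BMP26b}

\bibitem[AA18]{AA18} A.~Amenta and P.~Auscher, \emph{Elliptic boundary value problems with fractional regularity data: the first order approach}, CRM Monograph Series, vol.~37, Amer. Math. Soc., 2018.

\bibitem[ABE25]{ABE25} P.~Auscher, T.~B\"ohnlein, and M.~Egert, \emph{Meyers exponent rules the first-order approach to second-order elliptic boundary value problems}, arXiv:2504.00650.

\bibitem[AE23]{AE23} P.~Auscher and M.~Egert, \emph{Boundary value problems and Hardy spaces for elliptic systems with block structure}, Progress in Mathematics, vol.~346, Birkh\"auser, 2023.

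\bibitem[AL87]{AL87} M.~Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem[AS16]{AS16} P.~Auscher and S.~Stahlhut, \emph{A priori estimates for boundary value elliptic problems via first order systems}, arXiv:1403.5367.

\bibitem[Ast94]{Ast94} K.~Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem[Bar16]{Bar16} A.~Barton, \emph{Perturbation of well posedness for higher order elliptic systems with rough coefficients}, preprint, 2016.

\bibitem[Bar17a]{Bar17a} A.~Barton, \emph{Extrapolation of well posedness for higher order elliptic systems with rough coefficients}, arXiv:1708.05079.

\bibitem[Bar17b]{Bar17b} A.~Barton, \emph{Layer potentials for general linear elliptic systems}, arXiv:1703.06998.

\bibitem[Bar18]{Bar18} A.~Barton, \emph{Trace and extension theorems relating Besov spaces to weighted averaged Sobolev spaces}, arXiv:1604.00058.

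\bibitem[BM16]{BM16} A.~Barton and S.~Mayboroda, \emph{Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces}, Mem. Amer. Math. Soc. \textbf{243} (2016), no.~1149; arXiv:1309.5404.

\bibitem[BMP26a]{BMP26a} A.~Barton, S.~Mayboroda, and A.~Pacati, \emph{The Poisson problem in domains with Ahlfors regular boundary}, arXiv:2603.22067.

\bibitem[BMP26b]{BMP26b} A.~Barton, S.~Mayboroda, and A.~Pacati, \emph{The Dirichlet problem with boundary data of fractional smoothness in domains with Ahlfors regular boundary}, arXiv:2610.07225.

\bibitem[Dat70]{Dat70} R.~Datko, \emph{Extending a theorem of A. M. Liapunov to Hilbert space}, J. Math. Anal. Appl. \textbf{32} (1970), 610--616.

\bibitem[Fre08]{Fre08} J.~Frehse, \emph{An irregular complex valued solution to a scalar uniformly elliptic equation}, Calc. Var. Partial Differential Equations \textbf{33} (2008), 263--266.

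\bibitem[HMM15]{HMM15} S.~Hofmann, M.~Mitrea, and A.~J. Morris, \emph{The method of layer potentials in $L^p$ and endpoint spaces for elliptic operators with $L^\infty$ coefficients}, Proc. Lond. Math. Soc. \textbf{111} (2015), 681--716.

\bibitem[Lax56]{Lax56} P.~D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem[Mey63]{Mey63} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem[Mil02]{Mil02} G.~W. Milton, \emph{The theory of composites}, Cambridge University Press, 2002.

\bibitem[Mou26]{Mou26} M.~Mourgoglou, \emph{On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space}, arXiv:2611.24808.

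\bibitem[Ros13]{Ros13} A.~Ros\'en, \emph{Layer potentials beyond singular integral operators}, Publ. Mat. \textbf{57} (2013), 429--454.

\bibitem[She05]{She05} Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier \textbf{55} (2005), 173--197.

\end{thebibliography}

\end{document}
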